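\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Prune}{\mathrm{Prune}}

\title{A Direct Proof that Bounded $\delta$-Satisfiability\\over the Reals is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Gao, Avigad and Clarke proved that bounded satisfiability over the reals, with arbitrary Type 2 computable functions, becomes decidable when equations may be relaxed by a tolerance $\delta>0$. They also placed the problem in $\mathsf{NP^C}$ for uniformly bounded formulas over functions of complexity $\mathsf{C}$. We give a short proof of both theorems from the definition of a computable function. The procedure evaluates the formula on finer and finer dyadic grids, and stops when no evaluation asks for more digits than the grid has. No modulus of continuity and no computability theorem for maxima is used. We also revisit their theorem on interval constraint propagation. It needs an additional hypothesis, and we determine the weakest one that serves.
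\end{abstract}

\section{Introduction}

An SMT problem over the reals asks whether a Boolean combination of numerical constraints has a solution. With transcendental functions such as sine, no algorithm answers this question exactly~\cite{richardson}. Gao, Avigad and Clarke~\cite{gac} therefore fix a tolerance $\delta>0$ and allow a solver two answers:
\begin{itemize}
\item $\mathsf{unsat}$, when the formula has no solution;
\item $\delta$-$\mathsf{sat}$, when it has a solution after each $f=0$ is relaxed to $|f|\le\delta$.
\end{itemize}
Their central theorem is that, if the variables are bounded and the functions are computable, a correct answer can always be computed. This paper gives a simpler proof of that theorem and of the accompanying complexity bound, both at full strength.

The original proof works out in advance how fine a grid must be. It rescales the domain, invokes a computable modulus of continuity for each function, and transfers error estimates from the grid to arbitrary points. It then argues separately about grid points on an excluded boundary. The complexity bound needs a further result, that the moduli are polynomial.

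We let the evaluation itself tell us when the grid is fine enough. A machine that tests the formula at a point reads finitely many binary digits of that point. If it reads at most $k$ of them, it performs \emph{the same computation} at every point with those $k$ digits. So there is no error to transfer. We increase $k$ until this happens at all sample points, and a subsequence argument shows that it eventually does. Under a polynomial resource bound a suitable $k$ is known beforehand, which gives the $\mathsf{NP^C}$ bound.

Next, we consider the theorem of~\cite{gac} on Interval Constraint Propagation (ICP). Read literally it is false, so here we prove a corrected statement, and show that the added hypothesis cannot be weakened.

{\em Related Work.} A companion paper~\cite{lics} treats arbitrary quantifier prefixes by turning a sentence into a term built from minima and maxima. That reduction is brief, but it leaves the search over the domain to a cited theorem, that maximization preserves computability, whose standard proof again uses a modulus and a grid~\cite{ko}. Brau{\ss}e, Korovin, Korovina and M\"uller~\cite{ksmt} obtain decidability from their \texttt{ksmt} calculus. Their local linearisations are the closest precedent in SMT for our stopping rule: they use the precision that an oracle machine actually requests in place of a uniform modulus, within a conflict-driven calculus for linear constraints. Platzer and Qian~\cite{pq} give a proof-producing procedure for functions defined by differential equations.

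The principle behind our proof is classical. Finiteness of oracle computations, together with compactness, is also how the modulus theorem is proved~\cite{ko,weihrauch}. It underlies Berger's exhaustive search of Cantor space~\cite{berger,escardo}, which Simpson applied to exact maximization~\cite{simpson}. Guessing a dyadic point is the usual link between maximization and $\mathsf{NP}$~\cite{ko}. Our contribution is to apply the principle once, to a yes/no test for the whole formula, on cells cut from the domain itself. The intermediate theorems about real functions then become unnecessary.

Section~\ref{smt} fixes the definitions, and Section~\ref{delta} contains the whole proof of decidability and of the complexity bound. Section~\ref{icp} treats ICP, and Section~\ref{app} comments on applications.

\section{SMT over Type 2 Computable Functions}\label{smt}

\subsection{Computable Analysis}

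We write $\|\cdot\|$ for the maximum norm.

\begin{definition}[Names and Computable Functions]
A \emph{name} of $\vec x\in\mathbb{R}^n$ is a map $\gamma:\mathbb{N}\to\mathbb{Q}^n$ with $\|\gamma(r)-\vec x\|<2^{-r}$ for all $r$. A function $f:\subseteq\mathbb{R}^n\to\mathbb{R}$ is \emph{computable} if there is a deterministic oracle machine $M_f$ such that, for every name $\gamma$ of every $\vec x\in\dom(f)$ and every $d\in\mathbb{N}$, the run $M_f^\gamma(d)$ halts and outputs a rational $q$ with $|q-f(\vec x)|<2^{-d}$.
\end{definition}

A request for $\gamma(r)$ is called \emph{query $r$}. A halting run makes finitely many queries, and any oracle that answers them in the same way produces the same run. A machine for a composite term can be read off from the term: answer query $r$ of the outer machine by running the inner machines on input $r$.

The \emph{standard name} $\sigma_{\vec x}$ of $\vec x$ is given, coordinatewise, by
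\[
\sigma_{\vec x}(r)=\frac{\lfloor 2^r\vec x\rfloor+\frac12}{2^r},
\qquad\text{so that}\qquad \|\sigma_{\vec x}(r)-\vec x\|\le 2^{-r-1}.
\]
It is computable when $\vec x$ is rational. Also, $\sigma_{\vec x}(k)$ determines $\sigma_{\vec x}(r)$ for all $r\le k$.

Let $\mathsf{P}\subseteq\mathsf{C}\subseteq\mathsf{PSPACE}$. A function is in the Type 2 class $\mathsf{C}$ on a compact set $K$ if $M_f$ runs within the resource bounds of $\mathsf{C}$, measured in $d$, uniformly for arguments in $K$. As in~\cite{ko}, precisions are written in unary and the query tape counts toward space. We use this definition only on standard names,\footnote{If names must have exactly $r$ binary places and error at most $2^{-r}$, as in~\cite{ko}, omit the $\frac12$ from $\sigma_{\vec x}$. The proofs are otherwise the same.} where it gives:
\begin{itemize}
\item (C1) For some polynomial $p$ and all $\vec x\in K$, the run $M_f^{\sigma_{\vec x}}(d)$ makes no query above $p(d)$.
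\item (C2) Evaluation at rational points of $K$, that is, $(\vec a,1^d)\mapsto M_f^{\sigma_{\vec a}}(d)$, is a $\mathsf{C}$-oracle with answers of polynomial length.
\end{itemize}

\subsection{Bounded SMT over $\mathbb{R}_{\mathcal F}$}

Let $\mathcal F$ be a finite set of computable functions.

\begin{definition}[Bounded $\Sigma_1$-Sentences]
A bounded $\Sigma_1$-sentence in standard form is
\[
\varphi:\ \exists\vec x\in D.\ \psi(\vec x),\qquad
\psi(\vec x):\ \bigwedge_{i=1}^m\bigvee_{j=1}^{m_i} f_{ij}(\vec x)=0 .
\]
Here $D=I_1\times\cdots\times I_n$ is a product of bounded intervals with rational endpoints, each end open or closed. The $f_{ij}$ are terms over $\mathcal F$, defined on the closure $\overline D$.
\end{definition}

These are the inputs for which the theorems of~\cite{gac} are stated. Inequalities are expressed by slack variables with suitable bounds.

\section{The Bounded $\delta$-SMT Problem}\label{delta}

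\begin{definition}[Bounded $\delta$-SMT]
For $\delta\in\mathbb{Q}^+$, the \emph{$\delta$-weakenings} $\psi^\delta$ and $\varphi^\delta$ are obtained by replacing every atom $f_{ij}(\vec x)=0$ with $|f_{ij}(\vec x)|\le\delta$. The \emph{bounded $\delta$-SMT problem} is to output, given $\varphi$ and $\delta$, one of $\mathsf{unsat}$ and $\delta$-$\mathsf{sat}$. The first is correct if $\varphi$ is false, and the second is correct if $\varphi^\delta$ is true.
\end{definition}

The proof uses a test for single points and a partition of the domain.

\paragraph{The test.} Let $d\in\mathbb{N}$ be least with $2^{-d}\le\delta/2$. Given an oracle $\gamma$, the machine $T$ computes every $q_{ij}=M_{f_{ij}}^\gamma(d)$. It accepts if $\bigwedge_i\bigvee_j|q_{ij}|\le\delta/2$, and rejects otherwise. Thus $T$ halts on every name of every point of $\overline D$. Write $T(\vec x)$ for its run on $\sigma_{\vec x}$. Since $|q_{ij}-f_{ij}(\vec x)|<\delta/2$ in this run,
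\begin{equation}\label{sandwich}
\psi(\vec x)\ \Longrightarrow\ T(\vec x)\text{ accepts}\ \Longrightarrow\ \psi^\delta(\vec x).
\end{equation}

\paragraph{The cells.} Partition $D$ according to the value of $\sigma_{\vec x}(k)$, and call the parts \emph{$k$-cells}. They are the nonempty intersections of $D$ with the half-open dyadic cubes of side $2^{-k}$. There are finitely many, and they can be listed. Each is a product of intervals with rational endpoints, so it contains its midpoint, which is rational. The standard names of points in one $k$-cell agree up to $k$. Hence:
\begin{equation}\label{same}
\begin{gathered}
\text{if $T(\vec a)$ makes no query above $k$, then}\\[-2pt]
\text{$T(\vec x)$ is the same run for every $\vec x$ in the $k$-cell of $\vec a$.}
\end{gathered}
\end{equation}

\begin{theorem}[Decidability]\label{decidable}
For every finite set $\mathcal F$ of Type 2 computable functions, the bounded $\delta$-SMT problem is decidable, uniformly in $\delta\in\mathbb{Q}^+$.
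\end{theorem}

\begin{proof}
For $k=0,1,2,\dots$, run $T$ at the midpoint of every $k$-cell. Stop at the first $k$ for which none of these runs makes a query above $k$. Output $\delta$-$\mathsf{sat}$ if one of them accepts, and $\mathsf{unsat}$ otherwise.

\emph{Correctness.} An accepted midpoint lies in $D$ and satisfies $\psi^\delta$ by~(\ref{sandwich}). If all midpoints are rejected, then all points of $D$ are rejected by~(\ref{same}), so $\varphi$ is false by~(\ref{sandwich}).

\emph{Termination.} Suppose that for every $k$ there is $\vec a_k\in D$ such that $T(\vec a_k)$ makes a query above $k$. Pass to a subsequence that is monotone in each coordinate, and let $\vec x\in\overline D$ be its limit. For fixed $r$, each coordinate of $\sigma_{\vec a_k}(r)$ is monotone along this subsequence and takes finitely many values. So $\sigma_{\vec a_k}(r)$ is eventually equal to some $\gamma(r)$. In the limit, $\|\gamma(r)-\vec x\|\le2^{-r-1}$, so $\gamma$ is a name of $\vec x$. Therefore $T$ halts on $\gamma$, after finitely many queries. For large $k$ in the subsequence, these queries are all at most $k$, and $\sigma_{\vec a_k}$ answers them as $\gamma$ does. Then $T(\vec a_k)$ is this same run and makes no query above $k$, a contradiction.
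\qed\end{proof}

The complexity bound carries the same restriction as in~\cite{gac}.

\begin{definition}[Uniformly Bounded Classes]
A class of sentences is \emph{uniformly bounded} if all their intervals lie in one fixed interval $[l,u]$, and every $f_{ij}$ is a member of $\mathcal F$ applied to variables.
\end{definition}

Complexity of the members of $\mathcal F$ is measured on arguments from $[l,u]$.

\begin{theorem}[Complexity]\label{complexity}
Let $\mathcal F$ be a finite set of functions in the Type 2 class $\mathsf{C}$, where $\mathsf{P}\subseteq\mathsf{C}\subseteq\mathsf{PSPACE}$. On a uniformly bounded class, the $\delta$-SMT problem is in $\mathsf{NP^C}$. That is, some nondeterministic polynomial-time machine with a $\mathsf{C}$-oracle accepts $(\varphi,\delta)$ whenever $\varphi$ is true, and only when $\varphi^\delta$ is true.
\end{theorem}

\begin{proof}
Let $p$ satisfy (C1) for all of $\mathcal F$, and put $k=p(d)$. No run $T(\vec x)$ makes a query above $k$, so the correctness argument above applies at this $k$. Guess a $k$-cell and run $T$ at its midpoint, obtaining the $q_{ij}$ from the oracle (C2). The cell is specified by $n$ integers of $k+O(1)$ bits, and $d$ is at most linear in the length of $\delta$. So the guess, the midpoint and the final comparisons take polynomial time.
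\qed\end{proof}

In particular, the problem is in $\mathsf{NP}$ when $\mathsf{C}=\mathsf{P}$, and in $\mathsf{PSPACE}$ when $\mathsf{C}=\mathsf{PSPACE}$. For hardness results see~\cite{gac}.

\begin{remark}
At the stopping level, the verdict of $T$ is constant on each cell of a finite product partition of $D$. So ``$T(\vec x)$ accepts'' can be evaluated under any prefix of quantifiers over $I_1,\dots,I_n$, and the implications~(\ref{sandwich}) survive quantification. The same proof therefore handles alternating quantifiers with constant bounds, a case of the theorem in~\cite{lics}.
\end{remark}

\section{$\delta$-Completeness of DPLL$\langle$ICP$\rangle$}\label{icp}

Nothing above depends on this section. Here we use the standard fact that computable functions are continuous~\cite{weihrauch}.

\subsection{Interval Constraint Propagation}

Let $\varphi$ be $\exists\vec x\in D.\bigwedge_{i=1}^m f_i(\vec x)=0$, with $D\neq\emptyset$, and put $B_0=\overline D$. A \emph{box} is a closed subbox of $B_0$ with rational endpoints, and $|B|$ is the length of its longest side. An \emph{interval extension} $\sharp$ assigns to $f$ and $B$ an interval $\sharp f(B)\supseteq f(B)$.

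\begin{definition}[Well-defined Pruning~\cite{gac}]
A pruning operator is \emph{well-defined} if, for all $B$ and $f$, the set $B'=\Prune(B,f)$ satisfies:
\begin{itemize}
\item (W1) $B'\subseteq B$;
\item (W2) $B'=\emptyset$ or $0\in\sharp f(B')$;
\item (W3) $B'$ contains all zeros of $f$ in $B$.
\end{itemize}
\end{definition}

The algorithm ICP$_\varepsilon$ takes the endpoints of its boxes from a finite set of rationals, the \emph{floats}. These include the endpoints of $B_0$ and have gaps below $\varepsilon$, so that branching is possible. The algorithm keeps a stack, which initially holds $B_0$. It pops a box and prunes it with $f_1,\dots,f_m$ until it is empty or no longer changes. An empty box is discarded. A nonempty box $B$ with $|B|<\varepsilon$ causes the answer $\delta$-$\mathsf{sat}$. Any other box is split into two proper subboxes that cover it, and both are pushed. When the stack is exhausted, the answer is $\mathsf{unsat}$.

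It is stated in~\cite{gac} that a suitable $\varepsilon$ makes this algorithm $\delta$-complete if and only if the pruning operator is well-defined. The proof there chooses $\varepsilon$ after $\varphi$, and takes ``only if'' to mean that none of (W1)--(W3) can be omitted. We follow both conventions. Even so, the ``if'' direction needs an assumption on $\sharp$.

\begin{example}
Let $f(x)=x^2+1$ on $[-1,1]$, and let $\sharp f(B)=[-2,2]$ for every $B$. The operator $\Prune(B,f)=B$ is well-defined. It discards nothing, so ICP$_\varepsilon$ answers $\delta$-$\mathsf{sat}$ for every $\varepsilon$. This is wrong when $\delta<1$.
\end{example}

Gao, Kong and Clarke~\cite{odes} later added the assumption that $\sharp f(B)$ has length at most $\max(c|B|,\delta)$ for a constant $c$. What is needed is the following.

\begin{definition}[Tightness]
The extension $\sharp f$ is \emph{$(\varepsilon,\delta)$-tight} if $|f|<\delta$ on every box $B$ with $|B|<\varepsilon$ and $0\in\sharp f(B)$. It is \emph{tight} if for every $\delta>0$ this holds for some $\varepsilon>0$.
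\end{definition}

For example, if $\sharp f(B)$ has length at most $\max(c|B|,\delta/2)$ with $c>0$, then $\varepsilon=\delta/c$ works. If $\sharp f(B)$ is the exact range, then a modulus of continuity supplies $\varepsilon$, which is the choice made in~\cite{gac}.

\begin{theorem}[$\delta$-Completeness of ICP$_\varepsilon$]\label{icpthm}
\begin{enumerate}
\item If every $\sharp f_i$ is $(\varepsilon,\delta)$-tight and the pruning operator is well-defined, then ICP$_\varepsilon$ terminates with a correct answer.
\item None of (W1)--(W3) can be omitted, even if $\sharp$ gives exact ranges.
\item If $\sharp f$ is not tight, there are a box $B^*$ and $\delta\in\mathbb{Q}^+$ with the following property. For every $\varepsilon$, some choice of floats and of a well-defined pruning operator makes ICP$_\varepsilon$ answer wrongly on $\exists\vec x\in B^*.\,f(\vec x)=0$.
\end{enumerate}
\end{theorem}

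\begin{proof}
1. By (W1), each change replaces a box with at most two proper subboxes. There are finitely many boxes with float endpoints, so the algorithm stops. By (W3) no solution is ever discarded, so $\mathsf{unsat}$ is correct. If the answer is $\delta$-$\mathsf{sat}$, the last box $B$ is fixed by every $\Prune(\cdot,f_i)$. By (W2) and tightness, all $|f_i|<\delta$ on $B\subseteq\overline D$. By continuity the same holds at some point of $D$.

2. We adapt the examples of~\cite{gac}. Take $D=[-1,1]$ and $\delta=1/2$. For $x-1=0\wedge x+1=0$ the only correct answer is $\mathsf{unsat}$. The operator $B\mapsto B_0$ violates only (W1), the operator $B\mapsto B$ violates only (W2), and neither ever discards a box. The operator $B\mapsto\emptyset$ violates only (W3), and it yields $\mathsf{unsat}$ for $x=0$.

3. For some $\delta\in\mathbb{Q}^+$ there are boxes $B_k$ and points $\vec y_k\in B_k$, for $k\ge1$, with $|B_k|\to0$, $0\in\sharp f(B_k)$ and $|f(\vec y_k)|\ge2\delta$. Passing to a subsequence, let $\vec y_k\to\vec y$. By continuity, $|f|>\delta$ on some box $B^*$ that is a neighborhood of $\vec y$ in $B_0$. Given $\varepsilon$, choose $B_k\subseteq B^*$ with $|B_k|<\varepsilon$, and include its endpoints among the floats. For $B\subseteq B^*$, let $\Prune(B,f)$ be $B_k$ if $B\supseteq B_k$, and $\emptyset$ otherwise. This is well-defined because $f$ has no zero in $B^*$. It leads to the answer $\delta$-$\mathsf{sat}$, which is wrong.
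\qed\end{proof}

\begin{remark}
For tight extensions, a suitable $\varepsilon$ can be found without knowing a rate of convergence. Run ICP$_\varepsilon$ for $\varepsilon=1,\frac12,\frac14,\dots$. Stop when it answers $\mathsf{unsat}$, or when evaluation at the midpoint of its last box, with error below $\delta/3$, gives values of magnitude at most $2\delta/3$ for all $f_i$. In both cases the answer is correct, and tightness for $\delta/3$ guarantees that the search stops.

Part~2 cannot be strengthened to a literal ``only if''. Part~1 uses (W2) only for output boxes with $|B|<\varepsilon$, so an operator may violate it on larger boxes and still be $\delta$-complete.
\end{remark}

\subsection{DPLL$\langle$ICP$\rangle$}

For a general sentence in standard form, DPLL$\langle$ICP$\rangle$ enumerates sets of atoms that meet every clause and passes their conjunctions to ICP$_\varepsilon$. It answers $\delta$-$\mathsf{sat}$ if one of these calls does, and $\mathsf{unsat}$ otherwise.

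\begin{corollary}
If every $\sharp f_{ij}$ is $(\varepsilon,\delta)$-tight and the pruning operator is well-defined, then DPLL$\langle$ICP$\rangle$ answers correctly on $\varphi$.
\end{corollary}

\begin{proof}
The formula $\psi$ is the disjunction of these finitely many conjunctions, and $\psi^\delta$ is the disjunction of their weakenings. Apply Theorem~\ref{icpthm} to each.
\qed\end{proof}

\section{Applications}\label{app}

The uses of $\delta$-complete solvers described in~\cite{gac}, in model checking and in theorem proving, benefit from answers that can be checked. The procedure of Theorem~\ref{decidable} provides them. With $\delta$-$\mathsf{sat}$ comes a rational point that respects all the bounds, including the strict ones. With $\mathsf{unsat}$ comes a level $k$, and a checker need only confirm that $T$ rejects the midpoint of each $k$-cell without a query above $k$. The procedure is exhaustive, and we make no claim that it competes with practical solvers.

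\section{Conclusion}

Bounded $\delta$-satisfiability is decidable because one numerical test separates solutions from points that violate the weakened formula, and that test reads a bounded number of digits on a bounded domain. The bound can be recognized by sampling, and it is polynomial for functions of polynomial complexity. For interval methods, the corresponding guarantee holds for all well-defined pruning operators exactly when the interval extensions are tight.

\end{document}
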